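\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\hh}{\hat{h}}

\title{Height coincidences from the product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the height coincidence theorem of Mavraki,
Schmidt and Wilms for hypersurfaces in $\bP_1^n$ on which the small points of
a split map are Zariski dense. The proof applies the product formula to an
interpolation determinant and needs neither equidistribution nor arithmetic
intersection theory. It covers number fields and function fields of any
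characteristic, and it strengthens the theorem to a sharp inequality between
the canonical heights of the coordinates.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to derive the height coincidences of Mavraki,
Schmidt and Wilms \cite{MSW} from linear algebra and the product formula.
Throughout, $K$ is either a number field or the function field of a smooth
projective curve over an algebraically closed field of arbitrary
characteristic. We fix rational maps $f_1,\dots,f_n\colon\bP_1\to\bP_1$ over
$K$ of degrees $d_1,\dots,d_n\ge2$, with Call--Silverman canonical heights
$\hh_{f_i}$ \cite{CS}. To the split map $\Phi=(f_1,\dots,f_n)$ we attach the
height
$$\hh_\Phi(x_1,\dots,x_n)=\hh_{f_1}(x_1)+\dots+\hh_{f_n}(x_n).$$
Let $p_j\colon\bP_1^n\to\bP_1^{n-1}$ be the projection omitting the $j$-th
coordinate. For a hypersurface $H\subseteq\bP_1^n$ we denote by $E_j$ the union
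of the fibres of $p_j$ that lie entirely in $H$. A sequence in $H$ is called
generic if each of its subsequences is Zariski dense in $H$. Apart from the
inequality \eqref{equ_main}, the following statement is \cite[Theorem~1.1]{MSW}.

\begin{theorem}\label{main}
Let $H\subseteq\bP_1^n$ be an irreducible hypersurface of multidegree
$(D_1,\dots,D_n)$, and let $j$ be an index with $p_j(H)=\bP_1^{n-1}$. Assume
that $\hh_\Phi$ tends to $0$ along some generic sequence in $H(\Kbar)$. Then
$E_j$ is a proper closed subset of $H$, and every
$a\in(H\setminus E_j)(\Kbar)$ satisfies
\begin{equation}\label{equ_main}
\hh_{f_j}(a_j)\le\sum_{i\ne j}D_i\,\hh_{f_i}(a_i).
\end{equation}
Hence such a point has $\hh_\Phi(a)=0$ if and only if $\hh_{f_i}(a_i)=0$ for
all $i\ne j$. Moreover, for every $a\in H(\Kbar)$ with $\hh_{f_i}(a_i)=0$ for
all $i\ne j$, there is $y\in H(\Kbar)$ with $p_j(y)=p_j(a)$ and
$\hh_\Phi(y)=0$.
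\end{theorem}

The idea of the proof is as follows. Take $j=n$, apply a high iterate
$f_n^{\circ m}$ to the last coordinate only, and let $G$ be the equation of the
image of $H$. Then $f_n^{\circ m}(a_n)$ is a root of
$G(a_1,\dots,a_{n-1},\cdot)$, so it is enough to bound the height of the
coefficients $g_k$ of this form. In degrees slightly larger than those of $G$,
the multiples of $G$ are cut out by evaluations at small points. We complete
these evaluations to a square matrix by adding Taylor coefficients at
$(a_1,\dots,a_{n-1})$. Its determinant is a power of $g_k$ times a factor
independent of $k$, and the product formula removes that factor. In a basis
built from the iterates of the $f_i$, the trivial estimate for the determinant
then gives \eqref{equ_main}.

The assumption $a\notin E_j$ serves only to ensure that some $g_k$ is non-zero.
It cannot be dropped, because the $j$-th coordinate moves freely on $E_j$. The
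constants $D_i$ cannot be lowered either. If $K=\mathbb{Q}$, each $f_i$ is the
squaring map and $H$ is given by $x_n=x_1^{D_1}\cdots x_{n-1}^{D_{n-1}}$, then
\eqref{equ_main} with $j=n$ is an equality at all points with positive integer
coordinates.

The coincidence for curves goes back to Mimar \cite{Mimar}. For the diagonal,
\eqref{equ_main} says that $\hh_{f_1}=\hh_{f_2}$, which over number fields is
a result of Petsche, Szpiro and Tucker \cite{PST}. In higher dimension a
version of the coincidence was stated by Ghioca, Nguyen and Ye
\cite[Proposition~5.2]{GNY}. It was corrected and proved in \cite{MSW}, and we
know of no other proof for $n>2$. The argument there is an induction on $n$
that combines the equidistribution theorems of Yuan and Gubler, the fundamental
inequalities of Zhang and Gubler, and the induction formula of Chambert-Loir
and Thuillier. We use none of these tools and no induction on $n$. From the
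theory of canonical heights we need only their defining properties. Arithmetic
bigness yields height comparisons in much greater generality, see Ji, Song and
Xie \cite[Lemma~2.4]{JSX}, but on an open set that depends on a parameter
$\epsilon>0$ and need not contain a prescribed point.

The ingredients of our proof have appeared in other settings. The bases in
Lemma~\ref{span} are a minor variant of those of Baker and Rumely \cite{BR} and
Baker \cite[Section~2.2]{Baker}, the latter of whom combined them with
Hadamard's inequality to bound averages of dynamical Green's functions. Looper
\cite{Looper} extended this method to higher dimension. Interpolation
determinants are a standard device in transcendence theory, see Laurent
\cite{Laurent}, and bounding the height of a variety in terms of its small
points by explicit means is familiar from the work of David and Philippon
\cite{DP}. An adelic form of Cauchy's inequality was used by Balla\"y
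\cite{Ballay} to estimate the height of a point at which a small section
vanishes, and Lemma~\ref{taylor} plays a similar role here.

The interest of the coincidence lies in its applications to the dynamical
Bogomolov conjecture for split maps. We refer to \cite{GNY} for number fields,
to \cite{MS} for function fields, and to \cite{JY} for recent uniform results.
These applications also require equidistribution and the rigidity of
equilibrium measures, which this note does not replace.

\section{Preliminaries}

We fix notation and collect some elementary inequalities. For each place $v$ of
$K$ choose an absolute value $|\cdot|_v$, the usual one if $v$ is archimedean,
and extend it to an algebraic closure $\Kbar_v$ of the completion. Choose
weights $\lambda_v>0$ such that the product formula
$\sum_v\lambda_v\log|c|_v=0$ holds for $c\in K^*$. If $K$ is a number field, we
let the archimedean weights add up to $1$. Write $\|\cdot\|_v$ for the maximum
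norm. The Weil height of a non-zero vector $u$ with coordinates in a finite
extension $L$ of $K$ is
$$h(u)=\sum_v\frac{\lambda_v}{[L:K]_{\mathrm{sep}}}
\sum_{\sigma\colon L\to\Kbar_v}\log\|\sigma(u)\|_v,$$
where $\sigma$ runs over the $K$-embeddings. By the product formula it is
invariant under scaling, so it defines a height on projective space. We have
$h(u\otimes u')=h(u)+h(u')$, and raising all coordinates to the $s$-th power
multiplies the height by $s$.

If a non-zero binary form with coefficient vector $g$ vanishes at
$z\in\bP_1(\Kbar)$, then
\begin{equation}\label{equ_root}
h(z)\le h(g)+\log2.
\end{equation}
This is clear for $z=\infty$. Otherwise we scale $g$ so that $z$ is a root of a
monic polynomial with these coefficients. Then $\max(1,|z|_v)\le2\|g\|_v$,
where the factor $2$ is needed only at archimedean places.

Next, let $M_0,\dots,M_e$ be $R\times R$ matrices over $\Kbar$, not all
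singular. Let $u_1,\dots,u_R$ be non-zero vectors such that each non-zero entry
in the $\ell$-th row of any $M_k$ is a coordinate of $u_\ell$. The Leibniz
formula gives $|\det M_k|_v\le R!\prod_\ell\|u_\ell\|_v$, where again $R!$ is
needed only at archimedean places. Thus
\begin{equation}\label{equ_det}
h(\det M_0,\dots,\det M_e)\le\sum_{\ell=1}^Rh(u_\ell)+R\log R.
\end{equation}

Cauchy's inequality holds at every place: for
$b=\sum c_\alpha x^\alpha\in\Kbar_v[x]$ and $\rho>0$,
\begin{equation}\label{equ_cauchy}
|c_\alpha|_v\le\rho^{-\alpha}\sup\{|b(x)|_v : x\in\Kbar_v,\ |x|_v\le\rho\}.
\end{equation}
Indeed, for non-archimedean $v$ the values $|x|_v$ are dense in
$\mathbb{R}_{>0}$, and for all but finitely many of them one term of $b$
dominates, so that $|b(x)|_v=\max_\alpha|c_\alpha x^\alpha|_v$.

Finally, the canonical height of a rational map $f$ of degree $d\ge2$ is the
unique function on $\bP_1(\Kbar)$ with
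\begin{equation}\label{equ_canonical}
\hh_f=h+O(1)\qquad\text{and}\qquad\hh_f\circ f=d\,\hh_f;
\end{equation}
see \cite{CS}. It is non-negative, it vanishes at fixed points, and it is
compatible with conjugation of $f$ by M\"obius transformations.

\section{Proof of Theorem \ref{main}}

We begin with two lemmas on a single rational map $f$ of degree $d\ge2$ over
$K$. Lift $f$ to a pair $F=(P,Q)$ of coprime forms of degree $d$ in
$K[Y_0,Y_1]$ and write $F^{\circ k}=(P_k,Q_k)$, so that $(P_0,Q_0)=(Y_0,Y_1)$.
Let $S_N$ be the space of binary forms of degree $N$ over $K$. Then
\begin{equation}\label{equ_sylvester}
S_N=P\,S_{N-d}+Q\,S_{N-d}\qquad\text{for }N\ge2d-1.
\end{equation}
For $N=2d-1$ this is the non-vanishing of the resultant of $P$ and $Q$, and the
general case follows on multiplying by monomials.

\begin{lemma}\label{span}
Every integer $N\ge0$ has an expansion $N=\sum_{k\ge0}\nu_kd^k$ with integers
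$0\le\nu_k\le2d-2$ such that $S_N$ is spanned by the products
$$\prod_{k\ge0}P_k^{\,i_k}Q_k^{\,\nu_k-i_k},\qquad 0\le i_k\le\nu_k.$$
\end{lemma}

\begin{proof}
For $N\le2d-2$ take $\nu_0=N$. Otherwise write $N=\nu_0+dN'$ with
$d-1\le\nu_0\le2d-2$. Applying \eqref{equ_sylvester} $N'$ times, we see that
$S_N$ is spanned by the forms $U\cdot(U'\circ F)$ with $U$ a monomial of degree
$\nu_0$ and $U'\in S_{N'}$. Since $N'<N$ and
$(P_k,Q_k)\circ F=(P_{k+1},Q_{k+1})$, we conclude by induction.
\end{proof}

For each $N$ we select a basis of $S_N$ among these products and put
$(Y_0,Y_1)=(x,1)$. This gives a basis $B_{f,N}$ of the polynomials in $x$ of
degree at most $N$. For an integer $t\ge1$ we form the vector of Taylor
coefficients
$$J_{f,N}^{t}(\xi)=\bigl(\text{coefficient of $x^\alpha$ in }b(\xi+x)
\bigr)_{b\in B_{f,N},\ 0\le\alpha<t}.$$
In particular $J^1_{f,N}(\xi)=(b(\xi))_b$. These vectors are non-zero, since
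$1$ is in the span of $B_{f,N}$.

\begin{lemma}\label{taylor}
There is a constant $c$, depending only on $F$, such that
$$h\bigl(J^t_{f,N}(\xi)\bigr)\le N\,\hh_f(\xi)+c\,t\log(N+2)$$
for all $N\ge0$, $t\ge1$ and $\xi\in\Kbar$.
\end{lemma}

\begin{proof}
There are constants $C_v\ge1$, almost all equal to $1$, such that for
$z,w\in\Kbar_v^2$ and $0\le\delta\le1$
\begin{equation}\label{equ_lipschitz}
\|w-z\|_v\le\delta\|z\|_v\quad\Longrightarrow\quad
\|F(w)-F(z)\|_v\le C_v\delta\|F(z)\|_v.
\end{equation}
Indeed, expanding $F$ around $z$ gives
$\|F(w)-F(z)\|_v\le C_v'\delta\|z\|_v^d$, and \eqref{equ_sylvester} applied to
$Y_0^{2d-1}$ and $Y_1^{2d-1}$ gives $\|z\|_v^d\le C_v''\|F(z)\|_v$. We can take
$C_v'=C_v''=1$ at every non-archimedean place where the finitely many
coefficients involved are integral. We arrange that $C_v\ge2$ at the
archimedean places.

Put $r=\lceil\log_2(N+2)\rceil$, so that $\nu_k=0$ for $k\ge r$. Let
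$\xi,x\in\Kbar_v$ with $|x|_v\le C_v^{-r}$, and set $z=(\xi,1)$ and
$w=(\xi+x,1)$. Iterating \eqref{equ_lipschitz}, we get for $0\le k<r$
$$\|F^{\circ k}(w)-F^{\circ k}(z)\|_v\le C_v^{k-r}\|F^{\circ k}(z)\|_v,
\qquad\text{hence}\qquad
\|F^{\circ k}(w)\|_v\le C_v\|F^{\circ k}(z)\|_v.$$
Therefore $|b(\xi+x)|_v\le C_v^{2dr}\prod_{k<r}\|F^{\circ k}(z)\|_v^{\nu_k}$
for every $b\in B_{f,N}$, and \eqref{equ_cauchy} with $\rho=C_v^{-r}$ yields
$$\|J^t_{f,N}(\xi)\|_v\le
C_v^{(2d+t)r}\prod_{k<r}\|F^{\circ k}(\xi,1)\|_v^{\nu_k}.$$
For $\xi\in\Kbar$ we take logarithms and sum over all places and embeddings.
By \eqref{equ_canonical},
\[
h\bigl(J^t_{f,N}(\xi)\bigr)\le\sum_{k<r}\nu_k\,h(f^{\circ k}(\xi))+O(tr)
=\sum_{k<r}\nu_kd^k\,\hh_f(\xi)+O(tr)=N\,\hh_f(\xi)+O(tr).\qedhere
\]
\end{proof}

We now come to the height inequality. It does not require $H$ to be
irreducible.

\begin{proposition}\label{inequality}
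Let $H\subseteq\bP_1^n(\Kbar)$ be the zero set of a non-zero multihomogeneous
polynomial $A$ of multidegree $(D_1,\dots,D_n)$. Assume that for every
$\epsilon>0$ the points of $H$ with $\hh_\Phi\le\epsilon$ are Zariski dense in
$H$. Then \eqref{equ_main} holds for all $j$ and all $a\in H\setminus E_j$.
\end{proposition}

\begin{proof}
We may take $j=n$. After enlarging $K$ and changing coordinates on the first
$n-1$ factors, we may also assume that $a_1=\dots=a_{n-1}=0$. We work in
$\bA^{n-1}\times\bP_1$ with affine coordinates $x=(x_1,\dots,x_{n-1})$, and we
write $A=A(x,Y)$ with $Y=(Y_0,Y_1)$. For an integer $m\ge1$ put
$$q=d_n^m,\qquad t=\lceil q/m^2\rceil,\qquad
I=\{0,\dots,t-1\}^{n-1},\qquad s=|I|=t^{n-1}.$$
Implied constants may depend on $\Phi$, $A$ and $a$, but not on $m$.

\smallskip
\emph{Step 1: iterating the last coordinate.}
Let $H_m$ be the image of $H\cap(\bA^{n-1}\times\bP_1)$ under
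$(x,y)\mapsto(x,f_n^{\circ m}(y))$. This map multiplies $\hh_\Phi$ by at most
$q$, so the set
$$\Sigma=\{\xi\in H_m : \hh_\Phi(\xi)\le1/q\}$$
is Zariski dense in $H_m$. Since $a\notin E_n$, the fibre of $H_m$ over $x=0$
is finite. It contains $f_n^{\circ m}(a_n)$.

If $(P_m,Q_m)$ is a lift of $f_n^{\circ m}$, then $H_m$ is the zero set of the
resultant
$$\operatorname{Res}_Y\bigl(A(x,Y),\,Z_1P_m(Y)-Z_0Q_m(Y)\bigr)$$
of two binary forms of degrees $D_n$ and $q$. This polynomial has degree at
most $qD_i$ in $x_i$ and is homogeneous of degree $D_n$ in $Z=(Z_0,Z_1)$. Let
$G(x,Z)$ be the product of its distinct irreducible factors over $\Kbar$. Then
$G$ has degree $e_i\le qD_i$ in $x_i$ and is homogeneous of degree $e\le D_n$
in $Z$. By the description of the fibre over $0$, the form
$$G(0,Z)=\sum_{k=0}^eg_kZ_0^kZ_1^{e-k}$$
is non-zero and vanishes at $f_n^{\circ m}(a_n)$. Writing $g=(g_0,\dots,g_e)$,
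we obtain from \eqref{equ_root} and \eqref{equ_canonical} that
\begin{equation}\label{equ_lower}
q\,\hh_{f_n}(a_n)\le h(g)+O(1).
\end{equation}

\smallskip
\emph{Step 2: the determinant.}
Let $V\subseteq\Kbar[x,Z]$ be the space of polynomials that have degree at most
$N_i=e_i+t-1$ in each $x_i$ and are homogeneous of degree $e$ in $Z$. As
$N_i=O(q)$, its dimension $R$ is $O(q^{n-1})$. It has the basis
\begin{equation}\label{equ_basis}
b_1(x_1)\cdots b_{n-1}(x_{n-1})\,Z_0^lZ_1^{e-l},\qquad
b_i\in B_{f_i,N_i},\quad0\le l\le e.
\end{equation}
Let $W\subseteq V$ be the subspace of polynomials vanishing on $\Sigma$, or
equivalently on $H_m$. Since $G$ is squarefree, the Nullstellensatz shows that
$W$ consists of the multiples of $G$ in $V$. So the $s$ polynomials $x^\beta G$
with $\beta\in I$ form a basis of $W$.

Fix homogeneous coordinates for the last entry of each point of $\Sigma$. The
evaluations at these points span the dual of $V/W$, so we can choose a set
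$\Xi\subseteq\Sigma$ of $R-s$ points whose evaluations form a basis of this
dual. For $0\le k\le e$ consider the linear map $V\to\Kbar^s\times\Kbar^{R-s}$,
$$U\longmapsto\Bigl(\bigl(\text{coefficient of $x^\alpha Z_0^kZ_1^{e-k}$ in }U
\bigr)_{\alpha\in I},\ \bigl(U(\xi)\bigr)_{\xi\in\Xi}\Bigr),$$
and let $M_k$ be its matrix in the basis \eqref{equ_basis}.

To compute $\det M_k$, extend $(x^\beta G)_{\beta\in I}$ to a basis of $V$, the
same one for all $k$. In this basis the matrix of the map has the shape
$$\begin{pmatrix}T_k&*\\0&\Lambda\end{pmatrix},$$
where $\Lambda$ is invertible and independent of $k$. The $(\alpha,\beta)$
entry of $T_k$ is the coefficient of $x^\alpha Z_0^kZ_1^{e-k}$ in $x^\beta G$.
It equals $g_k$ if $\alpha=\beta$, and it vanishes unless $\alpha_i\ge\beta_i$
for all $i$. Hence $T_k$ is triangular for the lexicographic order on $I$, and
$\det M_k=\gamma g_k^s$ with $\gamma\in\Kbar^*$ independent of $k$. The product
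formula now gives
\begin{equation}\label{equ_identity}
h(\det M_0,\dots,\det M_e)=s\,h(g).
\end{equation}

\smallskip
\emph{Step 3: the heights of the rows.}
The row of $M_k$ indexed by $\xi=(\xi_1,\dots,\xi_n)\in\Xi$ is the tensor
product of the vectors $J^1_{f_i,N_i}(\xi_i)$ for $i<n$ and the vector of
monomials of degree $e$ in the coordinates of $\xi_n$. By Lemma~\ref{taylor},
and because $\hh_\Phi(\xi)\le1/q$, its height is at most
$$\sum_{i<n}N_i\,\hh_{f_i}(\xi_i)+e\,h(\xi_n)+O(m)=O(m).$$
In the $s$ rows indexed by $I$, every non-zero entry is a coordinate of
$\bigotimes_{i<n}J^t_{f_i,N_i}(0)$, whatever the value of $k$. By the same
lemma, the height of this vector is at most
$$\sum_{i<n}N_i\,\hh_{f_i}(0)+O(tm)\le q\sum_{i<n}D_i\,\hh_{f_i}(a_i)+O(tm).$$
We insert these bounds in \eqref{equ_det}, use \eqref{equ_identity} and
$\log R=O(m)$, and divide by $s$. The result is
$$h(g)\le q\sum_{i<n}D_i\,\hh_{f_i}(a_i)+O(tm)+O(mR/s).$$
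Our choice of $t$ gives $tm\le q/m+m$ and $R/s=O((q/t)^{n-1})=O(m^{2n-2})$.
Together with \eqref{equ_lower} this shows that
$$\hh_{f_n}(a_n)\le\sum_{i<n}D_i\,\hh_{f_i}(a_i)
+O\Bigl(\frac1m+\frac{m^{2n-1}}{d_n^m}\Bigr).$$
Letting $m\to\infty$ proves the proposition.
\end{proof}

It remains to read off the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Regard an equation of $H$ as a binary form in the $j$-th pair of variables, and
let $C\subsetneq\bP_1^{n-1}$ be the common zero set of its coefficients. Then
$E_j=p_j^{-1}(C)$ is closed, and $E_j\ne H$ because $p_j(H)=\bP_1^{n-1}$.

For every $\epsilon>0$, the set of points of $H(\Kbar)$ with
$\hh_\Phi\le\epsilon$ contains a tail of the generic sequence, so it is Zariski
dense in $H$. (If $H$ is regarded as a variety over $K$, this set is Galois
invariant and therefore also dense over $\Kbar$.) Proposition~\ref{inequality}
yields \eqref{equ_main}. The stated equivalence follows, as canonical heights
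are non-negative.

Finally, let $a\in H(\Kbar)$ satisfy $\hh_{f_i}(a_i)=0$ for all $i\ne j$. If
$a\notin E_j$, we take $y=a$. If $a\in E_j$, we obtain $y\in H(\Kbar)$ by
replacing $a_j$ with a fixed point of $f_j$.
\end{proof}

\end{document}
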